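# What the Coherent Phase Argument Can Prove

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-angle correlation between the temperature and polarization of the cosmic microwave background (CMB) is widely taken as proof that perturbations existed outside the horizon. I examine this inference for general causal sources in linear theory, using the full Boltzmann hierarchy, and obtain three results. First, for every ionization history, causal sources can reproduce any TT and TE spectra, including those of inflation. Second, they can reproduce any EE spectrum if scattering continues past half the conformal age of the universe. If the opacity also has a jump, however small, after that time, they can reproduce all three spectra at once. Third, late scattering obeys a full-sky inequality, with optimal constant, that bounds the polarization by the quadrupole seen by the electrons. This gives a causality test valid for every ionization history. The imitating sources are contrived and their amplitudes are not controlled, so the results do not count against inflation. They show that the argument for it needs an assumption beyond causality, and they supply one.

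## 1. Overview

Dodelson [1] argued that the best evidence for inflation is the phase coherence of the perturbations. Acoustic peaks alone do not settle the matter, since Turok [2] built a causal source that approximates them. The decisive step in [1] concerns the negative TE correlation at $100<l<200$, which is said to be beyond the reach of any causal mechanism.

The idea goes back to Spergel and Zaldarriaga [3] and was applied to WMAP data in [4]. Baumann and Zaldarriaga [5] recast it as a model-independent test in real space. The most direct attempt at a counterexample, by Scodeller, Kunz and Durrer [6], fitted the TE data only when the sources were superluminal.

Here I treat the whole class of causal sources and find the following.

- **The cross-correlation is not a test of causality.** Causal sources can match any TT and TE spectra exactly up to any multipole, with an arbitrarily small total error beyond it (Theorem 1).
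- **Polarization has a sharp threshold.** Causality restricts the EE spectrum if scattering ends before half the conformal age, and does not if scattering continues past it. One late jump in the opacity allows TT, TE and EE to be matched together (Theorem 2).
- **The test can be repaired.** An optimal inequality converts any superhorizon polarization signal into a lower bound on the late-time quadrupole of every causal model (Theorem 3 and its corollary).

## 2. Causality

The background is flat, with conformal time $0<\eta\le\eta_0$ and look-back distance $\chi=\eta_0-\eta$. The Thomson opacity is $\kappa=an_e\sigma_T$, the optical depth is $\tau=\int_\eta^{\eta_0}\kappa$, and the visibility is $g=\kappa e^{-\tau}$. I assume that $\kappa\ge0$ is smooth apart from finitely many jumps. I also assume that $\eta^2\kappa$ tends to a positive constant as $\eta\to0$, as in an ionized radiation era. Baryon pressure is neglected.

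A *causal model* is defined as in [2, 3, 7]. The universe starts unperturbed in synchronous gauge. It is then disturbed by a conserved stress tensor that is statistically homogeneous and isotropic and couples only to gravity. The source and the perturbations it induces have zero covariance whenever
$$|\mathbf x-\mathbf x'|>\eta+\eta'.$$

Take two events on our past light cone, separated by an angle $\theta$ on the sky. Their squared spatial separation is $(\eta-\eta')^2+4\chi\chi'\sin^2(\theta/2)$. They can therefore be correlated only if
$$\sin^2\frac\theta2\le\frac{\eta\,\eta'}{\chi\,\chi'} .\tag{1}$$

Polarization is a line-of-sight integral of the local quadrupole. The part last scattered before a time $\eta_s<\eta_0/2$ thus has no correlation beyond
$$\theta_s=2\arcsin(\eta_s/\chi_s).\tag{2}$$
This is the test of [3].

Equation (1) also shows how the test can fail. The temperature receives gravitational contributions up to $\chi=0$, so (1) places no limit on the angular range of TE. Likewise, (1) places no limit on polarization produced after $\eta_0/2$. The question is whether one homogeneous, conserved source can use this freedom to produce prescribed spectra.

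Write $M_l^{XY}=(2l+1)C_l^{XY}/4\pi$ for $l\ge2$. A *target* is a list of some of the spectra TT, TE and EE with the following properties:

- $\sum_l|M_l|<\infty$ for each listed spectrum;
- the listed auto-spectra are positive;
- if all three are listed, $(M_l^{TE})^2<M_l^{TT}M_l^{EE}$.

The scalar spectra of inflation are an example.

A target *can be imitated* if, for every $L$ and every $\epsilon>0$, some causal model with no B modes has
$$M_l=M_l^{\rm target}\quad(l\le L),\qquad \sum_{l>L}|M_l-M_l^{\rm target}|<\epsilon\tag{3}$$
for each listed spectrum. The second condition forbids hiding power at unobserved multipoles. It also makes the correlation functions agree to within $\epsilon$ at every angle.

## 3. Sources

Gravity acts directly only on the multipoles $l\le2$. The plan is to choose the history of the quadrupole freely, and then to work backward to the metric and the source.

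### The hierarchy

I use the scalar hierarchy of [8, Eqs. (33)–(37)] in the variables $t_l=\Theta_l/\sqrt{2l+1}$ and $e_l=-E_l/\sqrt{2l+1}$. Define
$$b_l=\frac{l}{\sqrt{4l^2-1}},\qquad c_l=\sqrt{\frac{l^2-4}{4l^2-1}},\qquad \Pi=t_2+\sqrt6\,e_2 .$$
Then
$$\begin{aligned}
\dot t_0&=-kb_1t_1-\dot h_L,\\
\dot t_1&=k(b_1t_0-b_2t_2)-\kappa\,(t_1-v/\sqrt3),\\
\dot t_2&=k(b_2t_1-b_3t_3)-\kappa\,(t_2-\Pi/10)-\tfrac{2}{3\sqrt5}\dot h_T ,
\end{aligned}\tag{4}$$
and
$$\begin{aligned}
\dot t_l&=k(b_lt_{l-1}-b_{l+1}t_{l+1})-\kappa t_l &&(l\ge3),\\
\dot e_l&=k(c_le_{l-1}-c_{l+1}e_{l+1})-\kappa e_l+\tfrac{\sqrt6}{10}\kappa\Pi\,\delta_{l2}&&(l\ge2).
\end{aligned}\tag{5}$$
Here $v$ is the baryon velocity, and the metric perturbation is $h_{ij}=2h_L\delta_{ij}+2h_T(\delta_{ij}/3-k_ik_j/k^2)$.

Regard (5) as an equation $\dot X=AX+Bt_2$ for the *state* $X=(t_3,t_4,\dots;e_2,e_3,\dots)$. The vector $B$ has two nonzero entries: $kb_3$ in the slot $t_3$, and $\sqrt6\kappa/10$ in the slot $e_2$. The matrix $A$ does not mix $t$ with $e$.

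The streaming part of $A$ is $k$ times a real antisymmetric operator of norm at most one. For $t$ this holds because it is a truncation of multiplication by a direction cosine. For $e$ it holds because $c_l\le1/2$. Collisions damp $e_2$ at the rate $2\kappa/5$ and every other component at the rate $\kappa$.

The propagator $\mathcal G=\mathcal G_T\oplus\mathcal G_E$ is therefore entire in $k$. Over a time $\Delta\eta$ with optical depth $\Delta\tau$,
$$\|\mathcal G_T\|\le e^{|{\rm Im}\,k|\Delta\eta-\Delta\tau},\qquad
\|\mathcal G_E\|\le e^{|{\rm Im}\,k|\Delta\eta-2\Delta\tau/5}.\tag{6}$$
Backward in time the bound is $e^{|{\rm Im}\,k|\Delta\eta+\Delta\tau}$. Each power of $k$ shifts $l$ by one, so the entry $\mathcal G_{ll'}$ is $k^{|l-l'|}$ times an entire function of $k^2$.

Use the norm $\|x\|^2=\int|x|^2d^3k/(2\pi)^3$, summed over components. Call a state of finite norm *local with radius $R$* if each component of multipole $l$ equals $k^l\hat f(k)$ for some smooth radial $f$ vanishing at $|\mathbf x|>R$. Call it *finite* if it has finitely many nonzero components.

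By (6) and the Paley–Wiener theorem, evolving a finite local state through $\Delta\eta$, in either direction, gives a local state of radius $R+\Delta\eta$.

### From the quadrupole to the source

**Lemma 1.** *Let $q(\mathbf x,\eta)$ be radial, smooth in $\mathbf x$, continuous and piecewise smooth in $\eta$, and supported in $|\mathbf x|\le\eta-\delta$ for some $\delta>0$. Set $t_2=k^2\hat q$ and solve (5) from zero initial data. Then some causal model has no B modes and has spectra*
$$M_l^{TT}=\|t_l\|^2,\qquad M_l^{TE}=\langle t_l,e_l\rangle,\qquad M_l^{EE}=\|e_l\|^2,\tag{7}$$
*with the right sides evaluated at $\eta_0$.*

*Proof.* The solution $X(\eta)=\int^\eta\mathcal G(\eta,\eta')Bt_2\,d\eta'$ is local with radius $\eta-\delta$. Put
$$t_1=v=0,\qquad t_0=-h_L=\tfrac{2}{\sqrt5}\,t_2,\qquad
-\tfrac{2}{3\sqrt5}\dot h_T=\dot t_2+kb_3t_3+\kappa(t_2-\Pi/10).$$
This solves (4) and the baryon Euler equation.

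Each term of $h_T$ is $k^2$ times the transform of a function supported in the cone $|\mathbf x|\le\eta$. Hence $h_{ij}$ is supported in that cone. So is the response of the baryons, dark matter and neutrinos, since none of them moves faster than light.

Following Synge [9], define the source as what is left over in Einstein's equations:
$$S^\mu{}_\nu=\frac{\delta G^\mu{}_\nu}{8\pi G}-\delta T^\mu{}_\nu .$$
It is supported in the cone. It is conserved by the Bianchi identity, because the matter obeys its own equations of motion. At a jump of $\kappa$ it may contain an impulse.

Finally, convolve every field with the same spatial white noise of unit power. The result is homogeneous and isotropic, and its covariances vanish for $|\mathbf x-\mathbf x'|>\eta+\eta'$. Its spectra are (7), by [8, Eq. (43)]. ∎

### Inserting states

Let $\mathcal V$ be the norm closure of the set of final values $(t_l,e_l)_{l\ge2}$ obtained in Lemma 1. It is a linear space. By the Cauchy–Schwarz inequality, the spectra (7) of any element of $\mathcal V$ are limits of causal spectra in the norm $\sum_l|M_l|$.

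Say that a state $Y$ can be *inserted* at $\eta_j$ if $\mathcal G(\eta_0,\eta_j)Y$, together with $t_2(\eta_0)=0$, belongs to $\mathcal V$.

**Lemma 2.** *Let $R<\eta_j\le\eta_0$, and let all states below be local with radius $R$.*

*(a) Any single component $t_l$ with $l\ge3$ can be inserted at $\eta_j$, accompanied only by polarization of multipoles below $l$. Also, $\mathcal V$ contains any $t_2(\eta_0)$ of radius $R$ on its own.*

*(b) If $\kappa>0$ near $\eta_j$, any finite polarization state can be inserted, accompanied by some temperature state.*

*(c) If $\kappa$ jumps at $\eta_j<\eta_0$, any state can be inserted.*

*Proof.* I use the controllability vectors of linear systems theory [10]:
$$B_0=B,\qquad B_{p+1}=\dot B_p-AB_p .$$
They satisfy $\partial_\eta^p[\mathcal G(\eta_0,\eta)B]=\mathcal G(\eta_0,\eta)B_p$.

Take $t_2=k^2\hat f(k)(-\partial_\eta)^p\delta_\epsilon(\eta)$. Here $f$ has radius $R$, and $\delta_\epsilon$ is a smooth bump of unit area that shrinks to $\eta_j$ from one side. Integrate by parts and let $\epsilon\to0$. The limit exists in norm, because $B_p$ is polynomial in $k$, $\hat f$ decays rapidly, and $\|\mathcal G\|\le1$ for real $k$. Thus $k^2\hat fB_p^\pm$ can be inserted, where $\pm$ labels the side.

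The component of $k^2B_p^\pm$ with multipole $l$ is $k^l$ times a polynomial in $k^2$. The highest components are
$$t_{p+3}=(-1)^p\,b_3\cdots b_{p+3}\,k^{p+3},\qquad
e_{p+2}=(-1)^p\tfrac{\sqrt6}{10}\,\kappa_\pm\,c_3\cdots c_{p+2}\,k^{p+2}.\tag{8}$$
Multiplying $\hat f$ by a polynomial in $k^2$ does not enlarge the support of $f$. We can therefore match the highest component of a desired finite state and then correct the lower ones, descending in $p$.

Doing this for the $t$ components gives the first claim of (a). Doing it for the $e$ components gives (b).

If $\kappa_+\ne\kappa_-$, the two pairs in (8) are linearly independent, so $t_{p+3}$ and $e_{p+2}$ can be matched together. This gives (c) for finite states, and truncation in $l$ extends it to all local states.

For the second claim of (a), raise $t_2$ from zero to the desired value during the last interval of length $\epsilon$. The effect on $X$ is $O(\epsilon)$. ∎

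One more step turns approximation into exact agreement.

**Lemma 3.** *Fix a list of spectra. If every target is a limit, in the norm $\sum_l|M_l|$, of spectra of scalar causal models, then every target can be imitated.*

*Proof.* The values of a target at $l\le L$ form an interior point of a finite-dimensional allowed region. Surround that point by a small simplex in the region. Complete each vertex with the target's own values at $l>L$, and approximate each completed vertex by a causal model.

If the errors are small enough, the displaced simplex still contains the point. Spectra of independent models add, so the corresponding convex combination is causal. It satisfies (3). ∎

## 4. Cross-Correlation

The difficulty is that a source which makes polarization normally makes a much larger temperature anisotropy. That would overshoot the prescribed TT spectrum.

The two damping rates in (6) offer a way out. While the temperature quadrupole is held at zero, polarization partly regenerates itself at each scattering and the higher temperature multipoles do not. An early pulse therefore leaves almost pure polarization. A late metric perturbation, driven by the same noise, then supplies a temperature pattern correlated with it.

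**Theorem 1.** *For every ionization history allowed in §2, every target $(TT,TE)$ can be imitated.*

*Proof.* Let $K$ be the closure of the set of pairs $(M^{TT},M^{TE})$ of scalar causal models. It is a convex cone. Let $\delta_l$ be the sequence equal to one at multipole $l$ and zero elsewhere. By Lemma 3, it suffices to show that $K$ contains $(\delta_l,0)$ and $(0,\pm\delta_l)$ for every $l$.

*Pure temperature.* Use Lemma 2(a) at $\eta_0$ to produce a single $t_l$ of unit norm. The accompanying polarization has lower multipoles, so TE vanishes. Hence $(\delta_l,0)\in K$.

*Almost pure polarization.* Fix a smooth radial $f$ supported in the unit ball, with $\hat f(0)=1$. At an early time $\eta_1$, insert $k^2\hat f(k\eta_1/2)B$, which has radius $\eta_1/2$. Call the final state $(t^\circ,e^\circ)$, and write $\tau_1=\tau(\eta_1)$ and $\kappa_1=\kappa(\eta_1)$. By (6),
$$\|t^\circ\|\le C\eta_1^{-9/2}e^{-\tau_1},\qquad
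\|e^\circ\|\le C\kappa_1\eta_1^{-7/2}e^{-2\tau_1/5},\tag{9}$$
with $C$ independent of $\eta_1$.

We also need a lower bound on each $e_l^\circ$. The entire function
$$\varphi(k)=e^{2\tau_1/5}\,[\mathcal G_E(\eta_0,\eta_1)]_{l2}$$
obeys $|\varphi|\le e^{\eta_0|{\rm Im}\,k|}$. Its Taylor series starts with $\gamma_lk^{l-2}$. Iterating (5) gives $\gamma_2=1$ and
$$\gamma_l=c_3\cdots c_l\int_{\eta_1}^{\eta_0}d\eta\;e^{-3\tau/5}\,\frac{\chi^{l-3}}{(l-3)!}\qquad(l\ge3).$$
This coefficient is positive and does not decrease as $\eta_1\to0$. Cauchy's estimates bound the higher coefficients uniformly in $\eta_1$.

So $\varphi\ge\gamma_lk^{l-2}/2$ on an interval $0<k<k_l$ that is independent of $\eta_1$. For small $\eta_1$ it follows that
$$\|e_l^\circ\|\ge C_l\,\kappa_1e^{-2\tau_1/5},\qquad C_l>0.\tag{10}$$

Rescale the state so that $\|e_l^\circ\|=1$. Since $\tau_1$ grows like $1/\eta_1$, equations (9) and (10) give
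$$r\equiv\|t^\circ\|\,\|e^\circ\|\le C'\eta_1^{-8}\kappa_1^{-1}e^{-3\tau_1/5}\longrightarrow0 .$$
Also $\|t^\circ\|\le r$, because $\|e^\circ\|\ge1$.

*Correlating the two.* The function $e_l^\circ$ is local with radius $\eta_0-\eta_1/2$. By Lemma 2(a) at $\eta_0$, the space $\mathcal V$ contains an element $(\tilde t,\tilde e)$ whose only temperature component is $\tilde t_l=\pm e_l^\circ$. Its polarization $\tilde e$ has multipoles below $l$. Consider
$$r^{-1/4}(t^\circ,e^\circ)+r^{1/4}(\tilde t,\tilde e)\in\mathcal V .$$
Its total TT power is at most $(r^{3/4}+r^{1/4})^2$, which tends to zero. Its TE spectrum is the sum of three terms:

- $\pm\delta_l$, from $\tilde t$ and $e^\circ$;
- a term of norm at most $r^{1/2}$, from $t^\circ$ and $e^\circ$;
- a term supported at multipoles below $l$, from $t^\circ$ and $\tilde e$.

The last term is absent for $l=2$. For larger $l$, induction on $l$ provides an element of $K$ that cancels it and has zero TT spectrum. Letting $\eta_1\to0$ gives $(0,\pm\delta_l)\in K$. ∎

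The sign, position and height of the feature at $100<l<200$ can therefore all be produced causally, together with the TT spectrum of inflation. The same holds for the real-space statistic of [5] at any finite resolution, since that statistic is a bounded linear function of $M^{TE}$.

Theorem 1 says nothing about EE, which is large in these models. I turn to that spectrum next.

## 5. Polarization

After half the conformal age, the whole sphere of electrons that we see fits inside one horizon. The next theorem shows that this geometric fact is the only obstacle to an arbitrary EE spectrum.

**Theorem 2.**

*(a) If $\kappa>0$ on some interval after $\eta_0/2$, every EE target can be imitated.*

*(b) If $\kappa$ jumps at some time in $(\eta_0/2,\eta_0)$, every target $(TT,TE,EE)$ can be imitated.*

*(c) If $\kappa$ vanishes after some $\eta_s<\eta_0/2$, both conclusions fail.*

*Proof.* Start with (b), and let $\eta_j$ be the time of the jump. Choose $0<R<2\eta_j-\eta_0$. Choose a smooth radial $f$ of radius $R$ with $\|k^l\hat f\|=1$. For real $\alpha$ and $\beta$, consider the final value
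$$t_l=\alpha k^l\hat f,\qquad e_l=\beta k^l\hat f,$$
with all other multipoles zero. If $l=2$, its temperature part is supplied by Lemma 2(a).

Evolve the remaining state backward to $\eta_j$. The result is local with radius $R+\eta_0-\eta_j<\eta_j$, so Lemma 2(c) inserts it. The chosen final value therefore lies in $\mathcal V$, and its spectra are $(\alpha^2,\alpha\beta,\beta^2)\,\delta_l$.

Every positive $2\times2$ matrix is a sum of two matrices of this form. Independent sums therefore approximate every target, and Lemma 3 completes (b).

For (a), take $\eta_j$ in the given interval and evolve $e_l=k^l\hat f$ backward in the same way. Truncate the result in $l$ and insert it with Lemma 2(b). The accompanying temperature does not affect the polarization, because $A$ does not mix them. Remove the truncation and apply Lemma 3.

For (c), the polarization correlation of every causal model vanishes beyond the angle (2). A target whose correlation is nonzero there violates (3) for small $\epsilon$. ∎

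The models in (a) and (b) have no perturbations at all at recombination.

The jump in (b) may be arbitrarily small. It may also be smoothed once the target, $L$ and $\epsilon$ are fixed. Indeed, Lemma 3 uses finitely many quadrupole histories, and by Duhamel's formula their final states depend continuously on $\kappa$ in $L^1$. Thus, for any fixed accuracy, every ionization history is arbitrarily close to a smooth one that permits imitation.

## 6. Reionization

A valid test must restrict something besides the causal structure. A natural choice is the quadrupole seen by late scatterers. Define its rms value by
$$\mathcal Q^2(\eta)=\frac1{4\pi}\sum_m\big\langle|a^T_{2m}-\sqrt6\,a^E_{2m}|^2\big\rangle ,$$
with the signs of [8]. Let $p_l=M_l^{EE}+M_l^{BB}$. Let $p_l^{\rm late}$ be the same quantity for the part of the polarization last scattered after $\eta_s$.

**Theorem 3.** *For any statistically homogeneous and isotropic scalar, vector and tensor perturbations,*
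$$\sum_{l\ge3}(l-2)\,p_l^{\rm late}\;\le\;\mathcal R\equiv\frac{9\pi}{80}\int_{\eta_s}^{\eta_0}d\eta\;\chi\,g^2\mathcal Q^2 .\tag{11}$$
*If there is any scattering after $\eta_s$, the constant cannot be lowered, even among causal models.*

*Proof.* Modes with different wavevectors or helicities $m$ are uncorrelated, so it suffices to treat one mode. Let $\Pi(\chi)$ be its amplitude, normalized so that it contributes $|\Pi|^2$ to $\mathcal Q^2$. Put $s(\chi)=g\Pi$ for $\eta>\eta_s$, and $s=0$ otherwise. Let $\mu=\cos\vartheta=\hat{\mathbf k}\cdot\mathbf n$.

Up to a phase, the line-of-sight solution [8] is
$$Q\pm iU=\tfrac{\sqrt6}{10}\sqrt{4\pi}\;{}_{\pm2}Y_{2m}(\mathbf n)\,F(\mu),\qquad
F(\mu)=\int d\chi\;s(\chi)\,e^{-ik\chi\mu}.$$
The power $Q^2+U^2$ is the average of the two signs. It therefore carries the angular weight $y_m=2\pi(|{}_2Y_{2m}|^2+|{}_{-2}Y_{2m}|^2)$, where
$$y_0=\tfrac{15}8(1-\mu^2)^2,\qquad y_{\pm1}=\tfrac54(1-\mu^4),\qquad y_{\pm2}=\tfrac5{16}(1+6\mu^2+\mu^4).$$
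All three satisfy $y_m\sin\vartheta\le15/8$. For the last one, use $\mu^4\le\mu^2$ and $\mu^2\sin\vartheta<2/5$.

Expand $F=\sum_{n\ge0}f_n\cos n\vartheta$. For $n\ge1$,
$$f_n=2(-i)^n\int d\chi\;s(\chi)J_n(k\chi).$$
The terms with $n\le L-2$ form a polynomial in $\mu$ of degree at most $L-2$. Multiplied by ${}_{\pm2}Y_{2m}$, they contain only multipoles $l\le L$. Hence
$$\sum_{l>L}p_l^{\rm late}\le\frac6{100}\cdot\frac12\int_0^\pi d\vartheta\,\sin\vartheta\;y_m\Big|\sum_{n>L-2}f_n\cos n\vartheta\Big|^2\le\frac{9\pi}{320}\sum_{n>L-2}|f_n|^2 .$$
Summing over $L\ge2$ gives
$$\sum_l(l-2)\,p_l^{\rm late}\le\frac{9\pi}{320}\sum_nn|f_n|^2 .\tag{12}$$

For positive integers $n,n'$ of equal parity, $\int_0^\infty J_nJ_{n'}\,dx/x=\delta_{nn'}/2n$ [11, §13.42]. The functions $\sqrt{2n/\chi}\,J_n(k\chi)$ therefore form two orthonormal families in $L^2(d\chi)$, one for each parity. Apply Bessel's inequality to $\sqrt\chi\,s$ in each family and add the results:
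$$\sum_nn|f_n|^2\le4\int d\chi\;\chi|s|^2 .$$
Together with (12), and after averaging and summing over modes, this proves (11).

For optimality, take a scalar model with $\Pi=k^2\hat f(\rho k)\beta(\chi)$. Here $f$ is a smooth radial bump, and $\beta$ is a smooth bump supported in an interval $[\chi_1,(1+\delta)\chi_1]$ on which $g$ is smooth and positive. This $\Pi$ determines $e_l$ through (5). For small $\rho$, Lemma 1 realizes it causally with $t_2=\Pi-\sqrt6e_2$.

As $k\to\infty$, $F$ concentrates at $\mu=0$. By Plancherel's theorem, the total power of the mode is
$$(1+o(1))\,\frac{9\pi}{80k}\int|s|^2d\chi .$$
The operator $\mathcal L=-(1-\mu^2)\partial_\mu^2+6\mu\,\partial_\mu$ has eigenvalue $(l-2)(l+3)$ on the part of $F$ that contributes to multipole $l$. To leading order it multiplies $s$ by $k^2\chi^2$. In the norm with weight $y_0$,
$$\|(\mathcal L-k^2\chi_1^2)F\|\le(3\delta+o(1))\,k^2\chi_1^2\,\|F\| .$$
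So all but a fraction $O(\delta)$ of the power lies at $l=k\chi_1(1+O(\sqrt\delta))$. For large $k$, the ratio of the two sides of (11) is then $1-O(\sqrt\delta)$. Let $\rho\to0$, which moves the weight to large $k$, and then let $\delta\to0$. ∎

The left side of (11) is not directly observed, because early and late polarization add and may be correlated. The following test allows for this.

Take $\eta_s<\eta_0/2$ and either choice of sign. Choose an integrable real function $W$ supported in $\theta>\theta_s$ such that the weights
$$w_l=\int d\theta\,W(\theta)\,d^l_{2,\pm2}(\theta)$$
have $w_2=0$, where $d^l$ is the Wigner function. From the total spectra, form
$$S=\sum_lw_l\,(M_l^{EE}\pm M_l^{BB}),\qquad
N^2=\sum_{l\ge3}\frac{w_l^2\,p_l}{l-2},\qquad
\omega=\max_{l\ge3}\frac{|w_l|}{l-2}.$$

**Corollary.** *Every causal model, with any ionization history, satisfies*
$$|S|\le2N\sqrt{\mathcal R}+\omega\mathcal R .\tag{13}$$

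*Proof.* The statistic $S$ is a quadratic form $S(P,P)$ in the polarization map $P$. It equals the integral of $W$ against a Stokes correlation function. By (2) it vanishes on the early part $P-P^{\rm late}$. Hence
$$S(P,P)=2S(P,P^{\rm late})-S(P^{\rm late},P^{\rm late}).$$
By Cauchy–Schwarz and (11),
$$|S(P,P^{\rm late})|\le\sum_l|w_l|\,(p_l\,p_l^{\rm late})^{1/2}\le N\sqrt{\mathcal R}.$$
The remaining term has magnitude at most $\omega\mathcal R$. ∎

Without late scattering, $\mathcal R=0$ and (13) reduces to the condition $S=0$ of [3]. With late scattering, a nonzero $S$ gives a lower bound on the quadrupole in every causal model. No assumption is made about Gaussianity, scaling or the time dependence of the sources.

## 7. Cosmological Parameters

Some hand estimates with standard parameters [12] set the scales. They play no part in the proofs.

Recombination occurs at $\eta\simeq280$ Mpc, and $\eta_0\simeq14{,}150$ Mpc, so (2) gives $2.3^\circ$. By (1), a metric perturbation as early as $z=100$ can already correlate with that polarization out to about $5^\circ$.

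Half the conformal age corresponds to $z\simeq3.7$. The universe is ionized then, so Theorem 2(a) applies to it. Theorem 2(b) applies if, for example, the second reionization of helium near $z=3$ is idealized as sudden.

For reionization at $\eta_r\simeq0.36\,\eta_0$, with $\tau\simeq0.054$ and $\kappa\propto\eta^{-4}$,
$$\int_{\eta_r}^{\eta_0}d\eta\,\chi g^2\simeq9\tau^2\Big(\frac{\eta_0}{7\eta_r}-\frac16\Big)\simeq6\times10^{-3}.$$
The reionized era thus contributes $\mathcal R\simeq2\times10^{-3}\mathcal Q^2$ for constant $\mathcal Q$.

At large $l$, the term $(l-2)p_l$ is close to the usual $l(l+1)C_l/2\pi$. For EE this is about $1\,\mu{\rm K}^2$ over $100<l<200$. To produce that entire band by late scattering would require $\mathcal Q\gtrsim200\,\mu$K, roughly ten times the standard value.

A model that produces part of the band at recombination needs less, and (13) is the bound that covers it. I have not evaluated (13) on data. Doing so requires including the tail of recombination in either $\theta_s$ or $\mathcal R$.

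## 8. Alternatives

Earlier causal alternatives were particular families of scaling sources [2, 6, 7, 13]. They could approximate the temperature spectrum, but the causal shells of [6] missed the large-angle TE feature. Theorem 1 shows that such failures are properties of the chosen families and do not follow from causality.

Spergel and Zaldarriaga [3] noticed both loopholes used here. They set aside the late gravitational term in TE because defects would have to move fast and stay coherent for a long time. They set aside reionization because its usual signature is a peak at very low $l$. Theorems 1 and 2 show that these are additional assumptions, and (13) replaces the second by an explicit one.

The superhorizon tests for B modes [5, 14] concern early scattering, and recent bounds on causal tensor modes [15] concern early sources. Neither is contradicted here. The Limber approximation, applied to secondary polarization in [16], gives the large-$l$ scaling of (11). What Theorem 3 adds is an inequality valid at all multipoles and for all unequal-time correlations, with the optimal constant. The remote quadrupole that enters it can also be constrained separately, through scattering by large-scale structure [17].

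The constructions have clear limits.

- They take the linear equations at face value at all times. The sources are finely tuned, and I have no upper bound on their amplitudes as $L\to\infty$ and $\epsilon\to0$. I have not shown that they remain in the linear regime at the observed normalization.
- No microphysics is proposed, and lensing and galaxy clustering are not fitted.
- I have not determined whether all three spectra can be imitated together, to unlimited accuracy, for a fixed analytic ionization history.

## 9. Conclusions

In linear theory, causality alone does not imply that the TE anticorrelation came from outside the horizon. Causal sources can imitate any TT and TE spectra. They can imitate any EE spectrum once scattering continues past half the conformal age, and all three spectra together if the opacity has a late jump.

The coherent phase argument survives as a quantitative statement about polarization. A superhorizon signal $S$ requires either correlations that no causal model contains or a late-time quadrupole large enough to satisfy (13).
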